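# Maps of given degree to highly connected manifolds: a congruence criterion and its exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Wang characterized the cohomology homomorphisms induced by maps of degree $k$ between $(n-1)$-connected $2n$-manifolds. We extend their criterion to maps from $(s-1)$-connected to $(r-1)$-connected $d$-manifolds, where $s\le r$ and $r\ge2$, whenever $d<2r+s$. Apart from simple connectivity of the target, only rational connectivity is needed. We then give an algorithm that decides whether a map of degree $k$ exists. The range is optimal: for every $d\ge 2r+s$, Hilbert's tenth problem over $\mathbb Q$ reduces to this question.

## 1. Introduction

Manifolds are closed, connected and oriented, of dimension $d\ge3$. Let $D(M,L)$ be the set of degrees of maps $M\to L$. Write $\bar H$ for integral (co)homology modulo torsion, and put
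$$\Lambda_M=\bigoplus_{0<j<d}\bar H^j(M),\qquad \langle x,y\rangle_M=(x\cup y)[M].$$
Consider pairs $(P,k)$, where $P:\Lambda_L\to\Lambda_M$ is a graded homomorphism and $k\in\mathbb Z$. Such a pair is *realized* if some map $M\to L$ of degree $k$ induces $P$. A realized pair satisfies
$$\langle Px,Py\rangle_M=k\langle x,y\rangle_L\quad\text{for all }x,y\in\Lambda_L. \tag{1}$$

### Previous results

Duan and Wang [DW1] asked whether one can decide if $k\in D(M,L)$. The best general realization criteria I know are these.

* If $M$ and $L$ are both $(n-1)$-connected of dimension $2n$, realization is equivalent to (1) together with equations in $\pi_{2n-1}(S^n)$ ([DW1, Theorem 1]; see also [DW2]). Given (1), those equations are congruences on $(P,k)$.
* If $d=4$ and $L$ is simply connected, (1) suffices for any $M$ [DW1, Theorem 3].
* Grbić and Vučić [GV] gave analogous equations when both spaces are $(n-1)$-connected Poincaré complexes of dimension $2n+1$ with torsion-free homology.

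These criteria reduce the question to a Diophantine system, which still has to be solved. In general, $D(M,L)$ is known to be recursively enumerable [LU, Proposition A.1]. Manin's algorithm for extension problems [Man] requires the target to be a rational H-space through the relevant dimension. This fails for $S^2\times S^2$, for example.

### New results

Fix integers $2\le r\le d$ and $1\le s\le r$. Our hypothesis is:

> **(H)** $d<2r+s$; $L$ is simply connected; $b_j(L)=0$ for $0<j<r$; and $b_j(M)=0$ for $0<j<s$.

This forces $d\le 3r-1$. Torsion is unrestricted, and $M$ need not be simply connected. The three ranges above all satisfy (H). So does the case of an arbitrary $2n$-manifold $M$ and an $(n-1)$-connected $L$, and so do any two $(r-1)$-connected manifolds of dimension at most $3r-1$.

**Theorem A.** Assume (H). From $M$ and $L$ one can compute an integer $N\ge1$ and, for each $m\ge1$, a finite set $\mathcal S_m$ of residue classes of pairs modulo $m$, with the following properties.

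1. If $d\le3r-2$, a pair $(P,k)$ is realized if and only if it satisfies (1) and its residue modulo $N$ lies in $\mathcal S_N$.
2. If $d=3r-1$ and $k\ne0$, the same holds with $N|k|$ in place of $N$.

**Theorem B.** Assume (H).

1. There is an algorithm which, given $M$, $L$ and $k$, decides whether $k\in D(M,L)$.
2. A map of nonzero degree exists if and only if $b_j(M)\ge b_j(L)$ for all $j$ and, when $4\mid d$, both inequalities $b^\pm(M)\ge b^\pm(L)$ hold for one of the two orientations of $L$.

**Theorem C.** Let $r\ge2$, $d>2r$ and $L_0=\#_4(S^r\times S^{d-r})$. There is an algorithm that converts an integer polynomial $\Phi$, in any number of variables, into a $(\min(r,d-2r)-1)$-connected PL $d$-manifold $M_\Phi$ such that
$$D(M_\Phi,L_0)=\begin{cases}\mathbb Z&\text{if $\Phi$ has a rational zero},\\ \{0\}&\text{otherwise.}\end{cases}$$

The 2026 preprint [O] proves that no algorithm decides whether an integer polynomial has a rational zero. Together with Theorems B and C, it gives the following answer to the question of Duan and Wang.

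**Corollary D.** Fix $d,r,s$ as above and $k\neq0$. The existence of a degree $k$ map from a given $(s-1)$-connected $d$-manifold to a given $(r-1)$-connected $d$-manifold is decidable **if and only if $d<2r+s$**. The same holds for the existence of a map of nonzero degree.

For a simply connected target, the problem is therefore decidable exactly through dimension 4 for arbitrary sources, and exactly through dimension 5 for simply connected sources.

Only the negative half of Corollary D uses [O]. For $k=1$, $r$ even and $d>3r$, Proposition 11 proves that half from the classical theorem over $\mathbb Z$ instead. The congruences in Theorem A are produced by an algorithm, whereas [DW1] and [GV] give closed formulas in their special cases. I claim less novelty for Theorem B(2), which is what formality predicts (compare [A]).

Two classical ideas are used in the positive results. One is the Hilton–Milnor theorem, applied to degrees in [GV]. The other is the killing of torsion obstructions by self-maps of large degree, which goes back to Serre and Sullivan and is used algorithmically in [Man]. The encoding of quadratic equations by Whitehead products in Section 6 follows [C2].

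## 2. Preliminaries

Write
$$M=X\cup_\alpha D^d,\qquad L=Y\cup_\beta D^d,\qquad \pi=\pi_{d-1}(Y),$$
where $X$ and $Y$ are complements of open balls. The input to our algorithms is a pair of PL triangulations, promised to satisfy (H). Finite simplicial models of $(X,\alpha)$ and $(Y,\beta)$ serve equally well, so topological manifolds are also covered.

We use three known effective results.

**(E1)** [B, C1] For a finite simply connected complex $Y$, one can compute the groups $\pi_j(Y)$ and any finite part $Y\to Y_d\to\dots\to Y_1=*$ of a simplicial Postnikov tower. The $Y_j$ are Kan complexes with finitely encoded simplices. Each $Y_j\to Y_{j-1}$ is a principal $K(\pi_j(Y),j)$-fibration defined by a cocycle. These cocycles and maps can be evaluated on simplices.

**(E2)** [GS, Algorithm B] If an algebraic group $G\subset GL_n$ is given by equations over $\mathbb Q$, one can compute a finite generating set of $G(\mathbb Z)$.

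**(E3)** (Hermite reduction; see [Ca, Chapter 9].) Given a rank and a nonzero determinant, one can compute a finite list of integral symmetric forms that contains every form with these invariants, up to isometry.

Also, if a map between finite complexes with prescribed effect on (co)homology is known to exist, it can be found by enumerating simplicial maps on subdivisions.

**In Sections 2–5 we assume (H).** We identify the (co)homology of $X,Y$ with that of $M,L$ in degrees below $d$. The space $Y$ is simply connected. By Poincaré duality:

* $H^j(X;\mathbb Q)=0$ for $j\ge2r$, and $H^j(X;G)=0$ for $j\geq d$ and every abelian group $G$;
* the reduced rational homology of $Y$ lies in degrees $r,\dots,d-r$, and $d-r\le2r-1$.

A pair $(P,k)$ is realized if and only if
$$\text{there is } f:X\to Y \text{ with } f^*=P \text{ and } f_*\alpha=k\beta. \tag{2}$$
Indeed, $(L,Y)$ is $(d-1)$-connected, so every map $M\to L$ deforms to a map $(M,X)\to(L,Y)$. Its degree is the image of the top cell in $\pi_d(L,Y)\cong\mathbb Z$, and taking boundaries gives (2). Conversely, (2) provides an extension over $D^d$ representing $k\in\pi_d(L,Y)$.

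Let $e$ be the order of the torsion subgroup of $\pi$. It is computable, and $e\pi$ is torsion-free.

## 3. Perturbing a map

For a finite wedge $W$ of spheres of dimensions at least 2, let $\tau_t:W\to W$ have degree $t$ on each sphere.

**Lemma 1.** Let $Z$ be a simply connected complex, $2\le j\le d$, and $m\in\mathbb Z$. If $d!\,m$ divides $t$, then
$$(1\vee\tau_t)_*-(1\vee\tau_0)_*\in m\operatorname{End}\bigl(\pi_j(Z\vee W)\bigr).$$

*Proof.* Take copies $W_0,\dots,W_j$ of $W$. Put $Z'=Z\vee W_0$ and $Z''=Z'\vee W_1\vee\dots\vee W_j$. For $1\le i\le j$, let $p_i$ be the endomorphism of $\pi_j(Z'')$ induced by collapsing $W_i$. These are commuting idempotents.

We claim that $\bigcap_i\ker p_i=0$. This intersection lies in $\pi_j$ of the homotopy fibre of the retraction $Z''\to Z'$. That fibre is, naturally in the $W_i$,
$$\bigvee_{i=1}^j W_i\wedge(\Omega Z')_+=\bigvee_{i=1}^j\Sigma A_i,$$
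with each $A_i$ connected. The Hilton–Milnor theorem [W, Chapter XI] splits its $\pi_j$ into summands indexed by basic products. The map $p_i$ kills the summands involving $A_i$ and fixes the others. A summand involving every $A_i$ is $\pi_j$ of a $j$-connected space, so it vanishes. This proves the claim, and hence $\prod_i(1-p_i)=0$.

Precompose this identity with the pinch map $Z\vee W\to Z''$. Postcompose it with the map $Z''\to Z\vee W$ that is $\tau_t$ on $W_0$ and the identity on each other summand. The result says that the $j$-th finite difference of $F(t)=(1\vee\tau_t)_*$ vanishes. Therefore
$$F(t)=\sum_{i<j}\binom ti\Delta^iF(0).$$
If $d!\,m$ divides $t$, then $m$ divides $\binom ti$ for $1\le i<j$. ∎

The next lemma changes $f^*$ while controlling $f_*\alpha$. Its constant does not depend on $f$.

**Lemma 2.** One can compute $c\ge1$ with the following property. Let $r\le n\le2r-1$. Given $f:X\to Y$, $u:X\to S^n$, $v:S^n\to Y$ and $m\in\mathbb Z$, there is $f':X\to Y$ such that:

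* (a) $f'^*=f^*+cm\,u^*v^*$ on reduced cohomology;
* (b) $f'_*\alpha-f_*\alpha\in m\pi$;
* (c) in $[X,Y_n]$, the class of $f'$ is the translate of the class of $f$ by $cm\,u^*[S^n]\otimes v\in H^n(X;\pi_n(Y))$.

Here $[S^n]$ denotes the generator of $H^n(S^n)$.

*Proof.* We first find $a\ge1$ such that $(f,\tau_au):X\to Y\times S^n$ deforms into $Y\vee S^n$ for all $f$ and $u$. The obstructions lie in $H^j(X;G_j)$ for $j<d$, where
$$G_j=\pi_j(Y\times S^n,Y\vee S^n)=\ker\bigl(\pi_{j-1}(Y\vee S^n)\to\pi_{j-1}(Y\times S^n)\bigr).$$
This is a direct summand of $\pi_{j-1}(Y\vee S^n)$. It is finite for $j<r+n$, by the rational relative Hurewicz theorem. For $j\ge r+n\ge2r$ we have $H^j(X;\mathbb Q)=0$. So all the obstruction groups are finite. By (E1) we can compute a common exponent $b$ for them, valid for all the $n$ considered.

The map $1\vee\tau_0$ kills $G_j$. By Lemma 1, $1\times\tau_{d!b}$ acts on $G_j$ as $b$ times an endomorphism, so it acts as zero on $H^j(X;G_j)$. Each composition with this map therefore kills the next obstruction, and $a=(d!\,b)^d$ works.

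Let $\tilde f:X\to Y\vee S^n$ be the resulting map. Put
$$c=a\,d!,\qquad f'=(1,v)\circ(1\vee\tau_{d!m})\circ\tilde f. \tag{3}$$
Statement (a) is immediate. Replacing $\tau_{d!m}$ by $\tau_0$ gives $f$ up to homotopy, so Lemma 1 gives (b).

For (c), the composite of $(1,v\tau_{d!m})$ with $Y\to Y_n$ extends over $Y\times S^n$ by the principal action $Y_n\times K(\pi_n(Y),n)\to Y_n$. In $Y\times S^n$ the map $\tilde f$ is homotopic to $(f,\tau_au)$, which gives (c). ∎

This proof uses only that $Y$ is a finite simply connected complex with no reduced rational homology below degree $r$.

For $r\le n\le2r-1$, choose classes $x_i\in H^n(X)$ that give a basis of $\bar H^n(X)$, and a basis $y_j$ of $\bar H_n(Y)$. There are an integer $q\ge1$ and maps $u_i:X\to S^n$, $v_j:S^n\to Y$ such that
$$u_i^*[S^n]=qx_i,\qquad v_j\text{ represents }qy_j. \tag{4}$$
The $v_j$ exist because the rational Hurewicz map of $Y$ is onto through degree $2r-1$.

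To obtain $u_i$, represent $x_i$ by a map from the $(n+1)$-skeleton to $S^n$. The remaining obstruction groups $H^j(X;\pi_{j-1}(S^n))$ are finite, because their coefficients are finite unless $j=2n\ge2r$. Lemma 1, with $Z$ a point, kills these obstructions as above. We find $q$ and all these maps by enumeration.

## 4. Proof of Theorem A

Define
$$\mathcal S_m=\{(f^*,k)\bmod m:\ f:X\to Y,\ k\in\mathbb Z,\ f_*\alpha-k\beta\in m\pi\}.$$
By (2), the residue of a realized pair lies in $\mathcal S_m$ for every $m$.

**Lemma 3.** The set $\mathcal S_m$ is computable.

*Proof.* For $r\le j\le2r-1$, let $A_j\subset H^j(X;\pi_j(Y))$ be generated by the classes $cqm\,x_i\otimes v$, with $\deg x_i=j$ and $v\in\pi_j(Y)$. For other $j$, the group $H^j(X;\pi_j(Y))$ is finite, and we put $A_j=0$. In all cases $A_j$ is a computable subgroup of finite index.

We build finite lists $\mathcal L_j$ of simplicial maps $X\to Y_j$, starting with $\mathcal L_1=\{*\}$. For each $g\in\mathcal L_{j-1}$, test whether $g$ lifts to $Y_j$. By (E1), this asks whether a given cocycle on $X$ is a coboundary. If $g$ lifts, choose a lift and put in $\mathcal L_j$ its translates by a set of coset representatives for $A_j$.

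Let $f:X\to Y$, and suppose that its image in $[X,Y_{j-1}]$ is represented in $\mathcal L_{j-1}$. Its image in $[X,Y_j]$ then differs from a member of $\mathcal L_j$ by an element of $A_j$. By Lemma 2(c), finitely many perturbations remove this difference. By (a) and (b), they preserve
$$(f^*\bmod m,\ \ f_*\alpha\bmod m\pi).$$
Since $[X,Y]=[X,Y_d]$, induction shows that every value of this invariant is attained on $\mathcal L_d$.

For each member of $\mathcal L_d$, find a corresponding map $f:X\to Y$ by enumerating simplicial maps on subdivisions, together with simplicial homotopies in $Y_d$. Compute $f^*$. For $0\le k<m$, the element $\delta=f_*\alpha-k\beta$ lies in $m\pi$ exactly when $\pi\otimes\mathbb Z/m$ and $\pi_{d-1}(Y\cup_\delta D^d)\otimes\mathbb Z/m$ have the same order. This is decidable by (E1). ∎

For $\gamma\in\pi$, let $h(\gamma)$ be the pairing on $\tilde H^*(Y;\mathbb Q)$ obtained by evaluating cup products on the top cell of $Y\cup_\gamma D^d$. This is the usual generalized Hopf invariant, and it is additive in $\gamma$. By naturality,
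$$h(f_*\alpha-k\beta)(x,y)=\langle f^*x,f^*y\rangle_M-k\langle x,y\rangle_L. \tag{5}$$
Put $J=\ker h$. Since $\pi/J$ is torsion-free, $J\cap m\pi=mJ$ for $m\geq 1$.

**Lemma 4.** If $d\le3r-2$, then $J$ is finite. If $d=3r-1$, the products $[v_j,[v_{j'},v_{j''}]]$ of the $r$-dimensional classes in (4) generate a subgroup $T\subset J$ of computable finite index.

*Proof.* The $v_j$ define a rational equivalence from a wedge of spheres to $Y$. By Hilton's theorem, $\pi_*(Y)\otimes\mathbb Q$ is the free graded Lie algebra on them under Whitehead products.

No generator has dimension $d-1$. A product of length $l$ has dimension at least $l(r-1)+1$, and $d-1\le3r-2$. So $\pi\otimes\mathbb Q$ is spanned by products of length two and, only when $d=3r-1$, by the stated triple products.

Up to sign, $h([v,w])$ is the graded symmetrization of the tensor product of the Hurewicz images of $v$ and $w$. Thus $h$ is injective on the rational span of the products of length two, and it vanishes on the triple products. Finally, $[J:T]$ is the order of the torsion subgroup of $\pi/T$. We compute it by attaching cells to $Y$ along the generators of $T$ and applying (E1). ∎

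In the boundary dimension $d=3r-1$, there is thus an obstruction of possibly infinite order that cup products do not detect. The next lemma removes it.

**Lemma 5.** Let $d=3r-1$ and $C=ceq[J:T]$. Suppose that $f:X\to Y$ satisfies $f_*\bar H_r(X)\supset\ell\bar H_r(Y)$ for some $\ell\ge1$. Then for each $\delta\in C\ell J$ there is $f':X\to Y$ with $f'^*=f^*$ and $f'_*\alpha=f_*\alpha+\delta$.

*Proof.* Apply (3) with $n=2r-1=d-r$, $u=u_i$, $v=[v_{j'},v_{j''}]$ and $m=\pm e$, where $v_{j'},v_{j''}\in\pi_r(Y)$. Since $v^*=0$, the map $f^*$ is unchanged.

Let $\iota$ be the inclusion of $S^n$ in $Y\vee S^n$. The dimension count in Lemma 4 gives, rationally,
$$\tilde f_*\alpha=f_*\alpha+[z,\iota],\qquad z\in\pi_r(Y)\otimes\mathbb Q=H_r(Y;\mathbb Q).$$
Evaluate the Hopf invariant of this class on $y\in H^r(Y;\mathbb Q)$ and $[S^n]$. This gives $y(z)=\pm\langle f^*y,aqx_i\rangle_M$, so $z=\pm aq\,f_*(x_i\cap[M])$. The change in $f_*\alpha$ therefore lies in $e\pi$ and is rationally equal to
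$$\pm ceq\,\bigl[f_*(x_i\cap[M]),[v_{j'},v_{j''}]\bigr].$$
Either sign can be obtained.

The classes $x_i\cap[M]$ form a basis of $\bar H_r(X)$. By hypothesis, each $\ell v_j$ of dimension $r$ is rationally equal to an integer combination of their images. So a sequence of these moves produces a change rationally equal to any prescribed element of $ceq\ell T$, a group that contains $C\ell J$. Both the change and the prescribed element lie in the torsion-free group $e\pi$, so they are equal. ∎

If $(f^*,k)$ satisfies (1), then $f_*(f^*y\cap[M])=k\,y\cap[L]$ modulo torsion for $y\in\bar H^{d-r}(L)$. Hence
$$f_*\bar H_r(X)\supset k\bar H_r(Y). \tag{6}$$

*Proof of Theorem A.* Necessity and the computability of $\mathcal S_m$ have been shown. In case 1 put $m=e$ and $N=cq^2e$. In case 2 put $m=C|k|$ and $N=cq^2C$. In either case the modulus in the theorem is $cq^2m$.

Suppose that $(P,k)$ satisfies (1) and that its residue lies in $\mathcal S_{cq^2m}$. Then there is $f:X\to Y$ with
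$$f^*\equiv P\pmod{cq^2m},\qquad f_*\alpha-k\beta\in m\pi.$$
Lemma 2, applied with $u_i$, $v_j$ and $\pm m$, changes one matrix entry of $f^*$ by $\pm cq^2m$ and preserves the second condition. We may therefore arrange that $f^*=P$. By (5),
$$f_*\alpha-k\beta\in J\cap m\pi=mJ.$$
In case 1, $mJ=eJ=0$ by Lemma 4. In case 2, (6) and Lemma 5 with $\ell=|k|$ remove this error without changing $f^*$. So (2) holds. ∎

## 5. Proof of Theorem B

**Lemma 6.** Given $k\ne0$ and $m\ge1$, one can compute the set of residues modulo $m$ of the integer solutions $P$ of (1).

*Proof.* By a *lattice* we mean a finitely generated free abelian group, graded in degrees $1,\dots,d-1$, with a nondegenerate graded-symmetric integer form pairing degree $j$ with degree $d-j$. Isometries preserve the grading. Let $\Gamma$ be the isometry group of $\Lambda_M$, and let $\rho=\operatorname{rank}\Lambda_M$. We first compute a finite set of solutions that meets every $\Gamma$-orbit of solutions.

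Let $A$ be $\Lambda_L$ with its form multiplied by $k$. A solution is an isometric embedding $P:A\to\Lambda_M$. Let $A'$ be the orthogonal complement of its image. For $z\in\Lambda_M$, unimodularity of $\Lambda_L$ gives an $x$ with $\langle z,Py\rangle_M=\langle x,y\rangle_L$ for all $y$. Then $kz-Px\in A'$. Hence
$$k\Lambda_M\subset PA\oplus A'\subset\Lambda_M,\qquad |\det A'|\le|k|^{2\rho}.$$

The graded ranks of $A'$ are known, so we can list finitely many candidates for it. We use Smith normal form for pairs of degrees $j\ne d-j$. In the middle degree we use the normal form for alternating matrices, or (E3).

For each candidate, list the finitely many graded groups between $A\oplus A'$ and $\frac1k(A\oplus A')$. Keep those on which the form is integral, unimodular and isometric to $\Lambda_M$. The last test is effective:

* apart from a symmetric middle form, unimodular lattices are determined by their ranks;
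* indefinite symmetric unimodular forms are determined by rank, signature and parity [MH, Chapter II];
* isometry of definite forms is decided by a finite search.

For each group kept, find one isometry to $\Lambda_M$ by enumeration and restrict it to $A$. This gives the required finite set of solutions.

By (E2) we can compute generators of $\Gamma$, and hence its finite image modulo $m$. Applying this image to our solutions gives exactly the desired residues. ∎

*Proof of B(1).* Degree $0$ always occurs. For $k\ne0$, take the modulus $m$ from Theorem A and test whether the set in Lemma 6 meets $\mathcal S_m$. ∎

*Proof of B(2).* The inequalities follow from (1) with $k\neq0$.

Conversely, assume the inequalities. Over $\mathbb Q$, an integral unimodular symmetric form is equivalent to a diagonal form with entries $\pm1$. This follows by adding $\langle1\rangle\oplus\langle-1\rangle$, applying the classification of odd indefinite forms, and using Witt cancellation. The other pairings are determined by their ranks. So (1) has a rational solution with $k=\pm1$. Clearing denominators gives an integer solution $(P,k)$ with $k\ne0$.

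If $d\le3r-2$, the pair $(NP,N^2k)$ satisfies (1) and has the same residue modulo $N$ as the constant map. It is realized by Theorem A.

Now let $d=3r-1$, and let $v:W\to Y$ be the rational equivalence given by (4). Apply Lemma 2 with target $W$, starting from the constant map. After replacing $(P,k)$ by some $(t_0P,t_0^2k)$ with $t_0>0$, we obtain $g:X\to W$ with $(vg)^*=P$. For $t\ge1$ put
$$f_t=v\tau_tg,\qquad \delta_t=(f_t)_*\alpha-t^2k\beta.$$
Since $f_t^*=tP$, equation (5) gives $\delta_t\in J$.

Rationally, $g_*\alpha$ is a combination of Whitehead products of lengths two and three. So $\delta_t=t^2\xi+t^3\eta$ rationally, for fixed $\xi,\eta\in J\otimes\mathbb Q$. For sufficiently divisible $t$, it follows that $\delta_t$ is rationally equal to an element of $CktJ$. For such $t$, Lemma 1 also gives $\delta_t\in e\pi$. Since $CktJ\subset e\pi$ and $e\pi$ is torsion-free, $\delta_t\in CktJ$.

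By (6) applied to $f_1$, the image of $(f_t)_*$ contains $tk\bar H_r(Y)$. Lemma 5 with $\ell=t|k|$ now shows that $(tP,t^2k)$ is realized. ∎

## 6. Proof of Theorem C

We drop (H), and put $t=d-2r\ge1$. In this section, *graded-symmetric* means symmetric if $r$ is even and alternating if $r$ is odd.

### 6.1. Linear algebra

**Lemma 7.** From $\Phi$ one can construct finitely many graded-symmetric bilinear forms $B_i$ on $V=\mathbb Q^n$, with integer matrices, that vanish simultaneously on some 4-dimensional subspace if and only if $\Phi$ has a rational zero.

*Proof.* Using auxiliary variables, replace $\Phi=0$ by a system of equations of degree at most two in variables $x_j$. Homogenize these to degree two with a variable $z$. Following a classical device (see [Mat, Chapter 7]), add new variables and the equations
$$\xi^2-2\eta^2=z^2,\qquad \sum_jx_j^2+w_1^2+w_2^2+w_3^2+w_4^2=\xi^2.$$
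This gives integral quadratic forms $q_i$ on a rational vector space $V_0$. A common zero with $z=0$ is the zero vector. Conversely, any zero of $\Phi$ extends to a common zero with $z=1$, by taking a large solution of Pell's equation and using the four-square theorem.

So the $q_i$ have a nonzero common rational zero exactly when $\Phi$ has a rational zero. Likewise, they have a common integer zero with $z=\pm1$ exactly when $\Phi$ has an integer zero.

If $r$ is even, take the polar forms of the $q_i$ and extend them by zero to $V=V_0\oplus\mathbb Q^3$.

If $r$ is odd, view $\Lambda^2(V_0\oplus V_0)$ as a space of skew matrices, and view each $q_i$ as a symmetric matrix. Let $\mathcal R$ be the subspace of matrices
$$\begin{pmatrix}0&\sigma\\-\sigma&0\end{pmatrix},\qquad \sigma=\sigma^{T},\quad \operatorname{tr}(q_i\sigma)=0\ \text{ for all } i.$$
Choose integral linear functionals $B_i$ on $\Lambda^2(V_0\oplus V_0)$ with common kernel $\mathcal R$. As alternating forms, they vanish on a common plane exactly when $\mathcal R$ contains a matrix of rank two. This means that $\sigma$ is a nonzero multiple of $xx^T$ with all $q_i(x)=0$. Extend the $B_i$ by zero to $V=V_0\oplus V_0\oplus\mathbb Q^2$. ∎

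If $t\ne r$, put $E=V$. If $t=r$, Poincaré duality will force additional classes of degree $r$, and we must prevent them from creating new solutions. In that case put $E=V\oplus\mathbb Q^{n'}$, where $n'$ exceeds both $4n+20$ and the number of forms $B_i$. Let $y_1,\dots,y_{n'}$ be the new coordinates, extend the $B_i$ by zero, and set
$$F_1(a,b,w)=\sum_i\bigl(B_i(a,b)y_i(w)+B_i(b,w)y_i(a)+B_i(w,a)y_i(b)\bigr).$$
Let $\mathcal F$ be the space of graded-symmetric trilinear forms on $E$ that vanish whenever two arguments lie in $V$. It is spanned by the graded symmetrizations $\lambda y_iy_j$, where $\lambda$ is a coordinate of $E$.

**Lemma 8.** One can find $F_2\in\mathcal F$ such that every 4-dimensional subspace $I\subset E$ with $(F_1+F_2)(I,I,E)=0$ lies in $V$. All the $B_i$ vanish on any such $I$.

*Proof.* We prove the first assertion over $\mathbb C$. Suppose that $I$ has image of dimension $p\ge1$ in $E/V$. Choose a basis $a_1,\dots,a_4$ of $I$ with $a_{p+1},\dots,a_4\in V$. Such tuples form a variety of dimension at most $pn'+4n$.

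Extend $a_{p+1},\dots,a_4$ to a basis of $V$. Complete it to a basis of $E$ with $a_1,\dots,a_p$ and $n'-p$ further vectors $w$. The values
$$F_2(a_i,a_j,w),\qquad i<j,\quad i\le p,$$
are independent linear functionals on $\mathcal F$. For $p=1,2,3,4$ there are respectively $3,5,6,6$ such pairs $(i,j)$. So each tuple imposes at least
$$(p+1)(n'-4)>pn'+4n$$
independent affine conditions on $F_2$.

The unsuitable $F_2$ therefore lie in a proper algebraic subset of $\mathcal F\otimes\mathbb C$, and a suitable rational $F_2$ exists. Suitability over $\mathbb C$ is decidable by elimination theory, so we find one by enumeration.

The last assertion holds because $(F_1+F_2)(a,b,w)=\sum_iB_i(a,b)y_i(w)$ for $a,b\in V$. ∎

### 6.2. The manifold

Form a complex $K$ from $\bigvee_{a=1}^nS^r$ by attaching, for each $i$, a $2r$-cell along
$$\sum_{a,b}(B_i)_{ab}[\iota_a,\iota_b].$$
Then $H^r(K;\mathbb Q)=V$.

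Let $Z=\#_n(S^r\times S^r)$. Define $g_i:Z\to K$ by sending the $a$-th pair of spheres to $\iota_a$ and $\sum_b(B_i)_{ab}\iota_b$, and sending the top cell to the $i$-th $2r$-cell with degree one. Pulling back to $Z$ shows that the cup product $V\times V\to H^{2r}(K;\mathbb Q)$ has components $2B_i$.

Let $M'$ be the connected sum of the blocks below. For each block we give a map to $K$ and a linear map $\theta$ from $E$ to its rational $H^r$. The letters $\sigma,\sigma_j$ denote classes of the displayed $S^r$ factors. For a coordinate $\lambda$ of $E$, let $\iota_\lambda:S^r\to K$ be $\iota_a$ if $\lambda$ is the $a$-th coordinate of $V$, and constant otherwise.

1. For each $B_i$, take $Z\times S^t$, mapped to $K$ through $g_i$. Put $\theta(w)=g_i^*(w_V)$, where $w_V$ is the $V$-component of $w$. If $t=r$, add the term $\frac12y_i(w)\sigma$.
2. For each coordinate $\lambda$, take $S^r\times S^{d-r}$, mapped by $\iota_\lambda$ on the first factor. Put $\theta(w)=\lambda(w)\sigma$.
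3. If $t=r$, then for each term $\kappa\lambda y_iy_j$ of $F_2$, with $\kappa\in\mathbb Q$, take $(S^r)^3$, mapped by $\iota_\lambda$ on the first factor. Put $\theta(w)=\lambda(w)\sigma_1+y_i(w)\sigma_2+\kappa y_j(w)\sigma_3$.

These assemble to a map $g':M'\to K$ and an injection $\theta:E\to H^r(M';\mathbb Q)$ with $\theta|_V=g'^*$. The map $g'$ is onto on integral $H_r$ and $H_{2r}$. If $t=r$, the triple cup product pulls back under $\theta$ to $F_1+F_2$.

The manifold $M'$ is stably parallelizable and $(\min(r,t)-1)$-connected, and all of $H_r(M')$ is spherical. Since $2r<d$, any finite family in $H_r(M')$ is represented by disjoint embedded spheres with trivial normal bundles.

Choose such spheres representing a basis of the annihilator of $\theta(E)$ in $H_r(M';\mathbb Q)$. Do surgery on them, and call the result $M=M_\Phi$. The construction is effective, since the required PL embeddings of $S^r\times D^{d-r}$ can be found by enumeration.

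Let $U$ be the trace of the surgeries. The spheres map to zero in the free group $H_r(K)=\pi_r(K)$, so $g'$ extends over $U$. Its restriction $g:M\to K$ can be taken to agree with $g'$ outside the surgery regions.

Up to homotopy, $U$ is obtained from $M'$ by attaching $(r+1)$-cells, and from $M$ by attaching $(r+t)$-cells. Thus $M$ is $(\min(r,t)-1)$-connected, and
$$H^r(M;\mathbb Q)\cong H^r(U;\mathbb Q)\cong\theta(E). \tag{7}$$
For $t\ge2$, the first isomorphism follows from the cell dimensions. For $t=1$, the map $H_{r+1}(M')\to H_{r+1}(U,M)$ records intersection numbers with the surgery spheres. It is rationally onto because those spheres are linearly independent. Hence $H_{r+1}(U,M)\to H_r(M)$ is rationally zero, and (7) holds in this case too.

**Lemma 9.** If $D(M,L_0)\ne\{0\}$, then $\Phi$ has a rational zero.

*Proof.* A map of nonzero degree is injective on rational cohomology. So $H^r(M;\mathbb Q)$ contains a 4-dimensional subspace on which cup products vanish.

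If $t\ne r$, then $H_{2r}(U,M)=0$, so $g$ is onto on $H_{2r}$. Thus $g^*$ is injective on rational $H^{2r}$, and it is bijective on rational $H^r$ by (7). The $B_i$ therefore vanish on a 4-dimensional subspace of $V$.

If $t=r$, triple products of classes from $U$ have the same values on $M$ and $M'$. Under (7), the triple product of $M$ is therefore $F_1+F_2$, and Lemma 8 gives the same conclusion.

In both cases Lemma 7 applies. ∎

**Lemma 10.** If $\Phi$ has a rational zero, then $D(M,L_0)=\mathbb Z$.

*Proof.* Let the $B_i$ vanish on a 4-dimensional subspace $I\subset V$, and take a basis $x_1,\dots,x_4$ of $I\cap\mathbb Z^n$. These classes define a map from the $r$-skeleton of $K$ to $\bigvee_{p=1}^4S^r_p$. It sends the $i$-th attaching map to
$$\sum_{p,p'}B_i(x_p,x_{p'})[\iota_p,\iota_{p'}]=0,$$
so it extends over $K$. It is onto on $H_r$, because $I\cap\mathbb Z^n$ is a direct summand. Let $G:M\to\bigvee S^r_p$ be its composite with $g$.

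Choose four disjoint framed $r$-spheres in $M'$ that map to the generators $\iota_p$. By general position they can be moved off the surgery regions, so they lie in $M$. Homotope $G$ to a PL map that is the projection onto $S_p^r$ on the $p$-th tubular neighbourhood $S^r\times D^{d-r}$. Choose small discs $D_p\subset S^r_p$ around generic points. Let $O_p$ be the union of the $p$-th tube and $G^{-1}(D_p)$. The $O_p$ are disjoint codimension-zero submanifolds.

Write $S^{d-r}=D^{d-r}\cup D'$ as a union of hemispheres. Put
$$Q_p=(S^r_p\times D^{d-r})\cup(D_p\times S^{d-r}),$$
which is $S^r\times S^{d-r}$ with an open ball removed.

Map $O_p$ to $Q_p$ with first coordinate $G$. For the second coordinate, use the projection to $D^{d-r}$ on the tube, and extend over the rest of $O_p$ with values in the contractible set $D'$. This map takes boundary to boundary and is a homeomorphism over the interior of the tube. With suitable orientations it has degree one.

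Now $L_0=R\cup\bigcup Q_p$, where $R$ is $S^d$ with four open balls removed. The manifold $M_1=M\setminus\bigcup\operatorname{int}O_p$ is connected, because we removed neighbourhoods of submanifolds of codimension at least two. Since $R$ is $(d-2)$-connected, the only obstruction to extending $\partial M_1\to R$ over $M_1$ is the image of $[\partial M_1]$ in $H_{d-1}(R)$. That image is $[\partial R]=0$. We obtain a degree one map $M\to L_0$.

Finally, the top cell of $L_0$ is attached by the sum of the Whitehead products of its four pairs of spheres. Mapping each $S^{d-r}$ by degree $k$ and each $S^r$ by the identity therefore gives a self-map of $L_0$ of degree $k$. ∎

Lemmas 9 and 10 prove Theorem C. If $d\ge2r+s$, then $\min(r,d-2r)\ge s$, so $M_\Phi$ is $(s-1)$-connected. Corollary D follows.

### 6.3. A version using only Hilbert's tenth problem over $\mathbb Z$

**Proposition 11.** Let $r\ge2$ be even and $d>3r$. No algorithm decides whether a given $(r-1)$-connected $d$-manifold has a degree one map to $S^r\times S^r\times S^{d-2r}$.

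*Proof.* Repeat Section 6.2 with $E=V=V_0\oplus\mathbb Q$, whose last coordinate we call $\omega$, and with $B_i$ the polar forms of the $q_i$. Add to $K$ one cell attached along $[\iota_z,\iota_\omega]$. Add to $M'$ the corresponding block $S^r\times S^r\times S^t$.

As before, $g^*$ is injective on $H^{2r}(K;\mathbb Z)$. Moreover $H^r(M;\mathbb Z)\cong H^r(M';\mathbb Z)\cap\theta(V)$, and the blocks of type 2 identify this group with $H^r(K;\mathbb Z)$.

A degree one map thus gives classes $a,b\in H^r(K;\mathbb Z)$ with $a^2=b^2=0$ and $ab$ indivisible. A class $(x,\omega)$ of square zero satisfies $q_i(x)=0$ for all $i$, and $z(x)\omega=0$. Hence $x=0$ or $\omega=0$. If $a$ and $b$ are of the same type, then $ab$ is divisible by two. So, after interchanging them, $a=(x,0)$ and $b=(0,\omega)$. Indivisibility of $ab$ forces $z(x)=\pm1$, and $\Phi$ has an integer zero.

Conversely, an integer zero of $\Phi$ gives classes $(x,0)$, with $z(x)=1$ and all $q_i(x)=0$, and $(0,1)$. As in Lemma 10, both are represented by maps $K\to S^r$. Together they have degree one on the submanifold $S^r\times S^r\times\{*\}$ of the new block. This framed submanifold can be moved off the surgery regions, since $3r<d$. Its Pontryagin–Thom collapse $M\to S^t$, suitably oriented, is the third coordinate of a degree one map.

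Solvability of $\Phi=0$ over $\mathbb Z$ is undecidable by the Davis–Putnam–Robinson–Matiyasevich theorem [Mat]. ∎
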